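\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\C{\mathbb{C}}
\def\ot{\otimes}
\def\ldb{\mathopen{\{\!\!\{}} \def\rdb{\mathclose{\}\!\!\}}}
\def\la{\langle} \def\ra{\rangle}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\centerline{\Large\bf Quadratic double Poisson brackets:}
\vskip0.3cm
\centerline{\Large\bf three generators and a cyclotomic series}
\vskip0.8cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We classify all quadratic double Poisson brackets on the free associative algebra with three generators. The answer consists of two two-parameter families, one one-parameter family and 87 further brackets. Complete lists were known for two generators and, for three generators, only for the brackets given by a solution of the associative Yang-Baxter equation on $Mat_3$. For any number $m$ of generators we put all quadratic brackets in one-to-one correspondence with a class of anti-Frobenius algebras. We also classify, for every $m\ge3$, the brackets associated with regular nilpotent matrices. They form a new series indexed by roots of unity.

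\section{Introduction}

A double Poisson bracket on an associative algebra $A$ induces Poisson brackets on all representation spaces of $A$ at once. For a free algebra these are Hamiltonian structures of ODEs with matrix variables \cite{MS,ORS1}.

{\bf Definition} (Van den Bergh \cite{VdB}). A linear map $\ldb\,,\rdb:A\ot A\to A\ot A$ is a double Poisson bracket if
$$\ldb x,y\rdb=-\sigma\ldb y,x\rdb,\qquad \ldb x,yz\rdb=(y\ot1)\ldb x,z\rdb+\ldb x,y\rdb(1\ot z),$$
$$\ldb x,\ldb y,z\rdb\rdb_l+\tau\ldb y,\ldb z,x\rdb\rdb_l+\tau^2\ldb z,\ldb x,y\rdb\rdb_l=0.$$
Here $\sigma(x\ot y)=y\ot x$, $\tau(x\ot y\ot z)=z\ot x\ot y$ and $\ldb x,y\ot z\rdb_l=\ldb x,y\rdb\ot z$.

Let $A$ be the free algebra generated by an $m$-dimensional complex vector space $V$, and let $E={\rm End}\,V$. Linear brackets on $A$ are the same as $m$-dimensional associative algebras \cite{PW}. Odesskii, Rubtsov and Sokolov \cite{ORS} studied the quadratic ones. On $x,y\in V$ these have the form
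\begin{equation}\label{br}
\ldb x,y\rdb=r(x\ot y)+\sum_i\big(q_i(y)p_i(x)\ot1-1\ot q_i(x)p_i(y)\big),
\end{equation}
where $r\in\Lambda^2E$ and $a=\sum p_i\ot q_i\in E\ot E$. Two brackets are {\it equivalent} if they are conjugate under $GL(V)$.

The classification theorem of \cite{ORS} says that for $m=2$ there are seven non-zero classes. That paper gives some examples with $m=3$ and leaves their classification open. It also asks which algebraic structure corresponds to a general pair $(r,a)$.

Later classification work concerns the case $a=0$. There the Jacobi identity is the associative Yang-Baxter equation for $r$ \cite{Sch,Biel}, whose solutions correspond to anti-Frobenius algebras \cite{Ag}. Sokolov \cite{Sok} found that it has 16 non-zero solutions for $m=3$, up to equivalence. Zobnin \cite{Zob} constructed series of solutions for larger $m$.

In this paper $a$ is arbitrary. Theorem 1 answers the structural question of \cite{ORS} for all $m$. Theorem 2 classifies, for all $m\geq3$, the brackets for which both the span of the $p_i$ and the span of the $q_i$ contain a regular nilpotent matrix. Theorem 3, the main result, is the complete classification for $m=3$. It takes Sokolov's count for $a=0$ as an input, and the rest of its proof is by hand.

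\section{Quadratic brackets and anti-Frobenius algebras}

We write $x\wedge y=x\ot y-y\ot x$. The identity of $E$ is $I$, the matrix units are $e_{ij}$, and $L'$ is the centralizer of $L\subset E$. Subalgebras need not have a unit. A {\it character} is a non-zero homomorphism to $\C$.

We always take both the $p_i$ and the $q_i$ linearly independent. Their spans $P$ and $Q$ depend only on $a$. They are dual to each other via the pairing $\la p_i,q_j\ra=\delta_{ij}$. For $r\in\Lambda^2E$ and $x\in E$ put
$$\bar r=r\sigma=-\sigma r,\qquad \delta_r(x)=(x\ot I)r-r(I\ot x),$$
$$Y(r)=r^{12}r^{23}+r^{23}r^{31}+r^{31}r^{12},\qquad Y^{\circ}(r)=r^{23}r^{12}+r^{31}r^{23}+r^{12}r^{31}.$$
The map $\delta_r$ is Aguiar's coboundary coproduct \cite{Ag}. The tensor $\bar r$ is skew-symmetric, and $\overline{e_{ij}\wedge e_{kl}}=e_{il}\wedge e_{kj}$. The definitions give
\begin{equation}\label{der}
\delta_r(xy)=(x\ot I)\delta_r(y)+\delta_r(x)(I\ot y),
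\end{equation}
\begin{equation}\label{bar}
\delta_{\bar r}(x)=[x\ot I,r]\,\sigma,\qquad Y^\circ(r)=\sigma^{13}Y(r)\sigma^{13},\qquad Y(\bar r)=-\tau Y^\circ(r).
\end{equation}

{\bf Proposition 1} (\cite[Proposition 2]{ORS}). Formula (\ref{br}) defines a double Poisson bracket if and only if
\begin{equation}\label{A}
Y(r)=0,\qquad [P,Q]=0,
\end{equation}
\begin{equation}\label{B}
\sum_k\delta_r(p_k)\ot q_k=\sum_{i,j}p_i\ot p_j\ot q_iq_j,
\end{equation}
\begin{equation}\label{C}
\sum_k\delta_{\bar r}(q_k)\ot p_k=\sum_{i,j}q_i\ot q_j\ot p_ip_j.
\end{equation}

In \cite{ORS} the conditions are written as $Y^\circ(r)=0$, $a^{12}a^{31}=a^{31}a^{12}$ and
$$a^{32}a^{12}=r^{13}a^{12}-a^{32}r^{13},\qquad \sigma^{23}a^{13}a^{12}=a^{12}r^{23}-r^{23}a^{12}.$$
The first displayed relation is (\ref{B}), with the factors read in the order $3,1,2$. The second, multiplied on the left by $\sigma^{23}$ and read in the order $3,2,1$, is (\ref{C}).

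We call a pair $(r,a)$ satisfying (\ref{A})--(\ref{C}) a {\it solution}. Solutions are preserved by the involution
$$M:(r,a)\mapsto(\bar r,a^{21}),$$
which exchanges $P$ and $Q$ and appears, up to sign, in \cite{ORS}. We denote by $T$ the transposition of all matrices in $r$ and $a$.

The {\it support} $J(s)$ of a skew-symmetric tensor $s$ is the smallest subspace $J$ with $s\in\Lambda^2J$. The inverse of $s$ is a symplectic form on $J(s)$. An algebra with a symplectic form is {\it anti-Frobenius} if $(x,yz)+(y,zx)+(z,xy)=0$. By \cite[Proposition 2.7]{Ag}, a skew-symmetric tensor $s$ over an associative algebra satisfies $Y(s)=0$ if and only if $J(s)$, with this form, is an anti-Frobenius subalgebra.

Call $g\in E$ {\it group-like} for $r$ if $g\ne0$ and $\delta_r(g)=g\ot g$.

{\bf Proposition 2.} Let $(r,a)$ be a solution.

(i) $P$ and $Q$ are subalgebras. The map $\delta_r$ sends $P$ to $P\ot P$ and is dual to the product of $Q$. Likewise $\delta_{\bar r}|_Q$ is dual to the product of $P$. If $a\neq0$, at most one of $P,Q$ has a unit.

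(ii) The group-like elements for $r$ are the elements $(\chi\ot{\rm id})r$, where $\chi$ is a character of $J(r)$. They have square zero. Each character of $Q$ equals $\la g,\cdot\ra$ for a group-like $g\in P$.

(iii) If $P^2=0$, then (\ref{C}) means that $J(r)\subset Q'$, and $T(r,a)$ is a solution.

{\bf Proof.} (i) The left side of (\ref{B}) lies in $E\ot E\ot Q$, so $q_iq_j\in Q$. Then (\ref{B}) is exactly the stated duality. Apply $M$ for the other half. If $e$ is a unit of $P$, then (\ref{der}) gives $\delta_r(e)=2\delta_r(e)$ (an argument from \cite{Ag0}). Hence $\la e,Q^2\ra=0$, so $Q^2\ne Q$.

(ii) Write $r=\sum x_i\ot y_i$, where $(x_i)$ and $(y_i)$ are bases of $J=J(r)$. If $g$ is group-like, then $g\ot g\in E\ot J+J\ot E$. So $g\in J$, that is, $g=\sum\chi(x_i)y_i$ with $\chi\in J^*$. Applying any $\chi\in J^*$ to the third factor of $Y(r)=0$ gives $\delta_r(g)=\sum\chi(x_ix_j)\,y_j\ot y_i$. This equals $g\ot g$ exactly when $\chi$ is multiplicative. The map $x\ot y\mapsto yx$ kills $\delta_r(g)$, whence $g^2=0$. The last claim follows from (i).

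(iii) The first claim follows from (\ref{bar}). This condition and (\ref{A}) are preserved by $T$. So is (\ref{B}), because $\delta_{r^T}(p^T)=(\delta_r(p)^{21})^T$. $\square$

The first identity in (\ref{bar}) also gives a fact that we use repeatedly.

\begin{itemize}
\item[$(*)$] For fixed $a$, the skew-symmetric tensors $r$ satisfying (\ref{B}), (\ref{C}) are obtained from any one of them by adding all $r_0\in\Lambda^2Q'$ with $\delta_{r_0}(P)=0$.
\end{itemize}

Let ${\cal E}=E\oplus E^{\rm op}$, and let $\lambda,\rho$ be the projections to the two summands.

{\bf Theorem 1.} Quadratic double Poisson brackets on $A$ are in one-to-one correspondence with anti-Frobenius subalgebras ${\cal J}\subset{\cal E}$ such that
$$(\lambda\ot\lambda)s=\sigma\cdot(\rho\ot\rho)s,\qquad
\big[\lambda((\ker\rho)^\perp),\ \rho((\ker\lambda)^\perp)\big]=0.$$
Here $s\in\Lambda^2{\cal J}$ is the inverse of the form, and kernels and orthogonal complements are taken in $\cal J$. The bracket is given by $r=(\lambda\ot\lambda)s$, $a=-(\lambda\ot\rho)s$.

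{\bf Proof.} An element $s\in\Lambda^2{\cal E}$ is the same as a triple
$$u=(\lambda\ot\lambda)s,\qquad a=-(\lambda\ot\rho)s,\qquad w=-(\rho\ot\rho)s$$
with $u,w\in\Lambda^2E$. We write $s=s(u,a,w)$. Since $Y(s)$ is cyclically invariant, it is determined by four components. Those of types $\lambda\lambda\lambda$ and $\rho\rho\rho$ are $Y(u)$ and $Y^\circ(w)$. Those of types $\lambda\lambda\rho$ and $\rho\rho\lambda$, with all products written in $E$, are
$$-\sum u(I\ot p_k)\ot q_k-\sum p_i\ot p_j\ot q_iq_j+\sum(p_k\ot I)u\ot q_k,$$
$$-\sum(I\ot q_k)w\ot p_k-\sum q_j\ot q_i\ot p_ip_j+\sum w(q_k\ot I)\ot p_k.$$
Exchange the first two factors in the last expression. We find that $Y(s)=0$ if and only if
\begin{equation}\label{uw}
Y(u)=Y(w)=0,\quad\text{(\ref{B}) holds with $u$ for $r$},\quad\text{(\ref{C}) holds with $w$ for $\bar r$}.
\end{equation}
The first condition of the theorem says that $w=\bar u$. Contracting one factor of $s$ with the functionals that vanish on $\ker\rho$ gives exactly $(\ker\rho)^\perp$. Hence $P=\lambda((\ker\rho)^\perp)$, and similarly $Q=\rho((\ker\lambda)^\perp)$. So the second condition says that $[P,Q]=0$. Now apply Proposition 1 and Aguiar's correspondence. $\square$

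{\bf Proposition 3.} Let $B_1,B_2\subset E$ be commuting subalgebras, $u\in\Lambda^2B_1$, $w\in\Lambda^2B_2$ and $r=u+\bar w$. Then $\delta_r=\delta_u$ on $B_1$, $\delta_{\bar r}=\delta_w$ on $B_2$, and
$$Y(r)=Y(u)-\tau Y^\circ(w).$$

{\bf Proof.} By (\ref{bar}) it remains only to check that the mixed terms of $Y(r)$ cancel. They are the cyclic shifts of
$u^{12}\bar w^{23}+\bar w^{23}u^{31}=\bar w^{23}(u^{13}+u^{31})=0$. $\square$

This yields brackets for which no side condition has to be checked. The construction is an associative version of the classical one that starts from a triangular $r$-matrix and a Lie algebra action.

{\bf Construction.} Let $\cal J$ be any anti-Frobenius algebra, $s=\sum s'\ot s''$ the inverse of its form, and $V$ any finite-dimensional $\cal J$-bimodule. Then
$$\ldb x,y\rdb=\sum\big(s'x\ot s''y+ys''\ot xs'-(ys'')(s'x)\ot1+1\ot(xs'')(s'y)\big)$$
is a double Poisson bracket. Indeed, the image $s(u,a,w)$ of $s$ in $\Lambda^2\cal E$ satisfies (\ref{uw}), and the formula is (\ref{br}) with $r=u+\bar w$. The left and right actions commute, so Proposition 3 applies.

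\section{Regular brackets and roots of unity}

A nilpotent $n\in E$ is regular if $n^{m-1}\ne0$. We call a bracket {\it regular} if each of $P$, $Q$ contains a regular nilpotent.

{\bf Theorem 2.} Let $m\ge3$ and let $n$ be a regular nilpotent. Let $\zeta$ be a primitive $m$-th root of unity, $c^{2m}=1$ and $\gamma\in\C$. Then
\begin{equation}\label{cyc}
\begin{aligned}
r&=\frac{1+c^m\sigma}{2}\sum_{k=1}^{m-1}\frac{1+\zeta^k}{1-\zeta^k}\;n^k\ot n^{m-k},\\
a&=\sum_{k=1}^{m-1}\frac{c^k}{1-\zeta^k}\;n^{m-k}\ot n^k+\gamma\,n^{m-1}\ot n^{m-1}
\end{aligned}
\end{equation}
is a solution. Every regular double Poisson bracket is equivalent to one of these, with ${\rm Im}\,\zeta>0$, and with $\gamma=0$ unless $\zeta c^{m-2}=1$. In this normal form $\zeta$ and $c$ are unique, and $\gamma$ is determined exactly up to a factor $\mu^2$ with $\mu^m=1$.

{\bf Proof.} The centralizer of a regular nilpotent $n$ is $\C[n]$. So for a regular solution both $P$ and $Q$ lie between $n\C[n]$ and $\C[n]$. They have the same dimension and are not both unital. Hence $P=Q=n\C[n]$.

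{\it Step 1. There are generators $n$ of $P$ and $t$ of $Q$, and a primitive $m$-th root of unity $\zeta$, such that}
\begin{equation}\label{pair}
\la n^k,t^l\ra=(1-\zeta^l)\,\delta_{k+l,m}.
\end{equation}

We use the associative double \cite{Zh,Ag,Bai}, with a unit and a socle added. Take separate copies of $P$ and $Q$ and put $R=\C1\oplus P\oplus Q\oplus\C z$. Extend the products of $P$ and $Q$ to a commutative unital product on $R$. The element $z$ annihilates $\m=P\oplus Q\oplus\C z$, and
$$p\cdot q=\la p_{(2)},q\ra p_{(1)}+\la p,q_{(1)}\ra q_{(2)}+\la p,q\ra z,$$
where $\delta_r(p)=p_{(1)}\ot p_{(2)}$ and $\delta_{\bar r}(q)=q_{(1)}\ot q_{(2)}$. Let $\varepsilon:R\to\C$ be the coefficient of $z$.

The form $\varepsilon(x_1x_2)$ is non-degenerate, and $\varepsilon((x_1x_2)x_3)$ is symmetric by Proposition 2(i). So $R$ is associative as soon as $\varepsilon((x_1x_2)(x_3x_4))$ is symmetric. The only case that is not immediate has two arguments in $P$ and two in $Q$. In that case (\ref{der}) gives
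$$\varepsilon((pq')(p'q))=\la(p'\ot I)\delta_r(p)+\delta_r(p')(I\ot p),\,q\ot q'\ra=\la pp',qq'\ra,$$
as required. Thus $R$ is a local algebra of dimension $2m$ with maximal ideal $\m$ and socle $\C z$. It is generated by any generators $n\in P$, $t\in Q$, and $n^m=t^m=0$. Since $n^{m-1}Q\ne0$, we have $\m^m\ne0$. Hence $z\in\m^m\subset\m^3$.

If $\m$ were principal, then $R\cong\C[s]/(s^{2m})$ would be generated by $n$ or by $t$ alone, which is impossible. So $\dim\m/\m^2=2$ and $\m^2=P^2\oplus Q^2\oplus\C z$. Therefore the associated graded algebra of $R$ has a relation
$$F=nt-\alpha n^2-\beta t^2=0.$$
The degree $m$ part of $\C[n,t]/(F)$ is two-dimensional. It maps onto $\m^m/\m^{m+1}\ne0$, and $n^m,t^m$ go to zero. Hence $F$ divides a non-zero form $\alpha'n^m+\beta't^m$. As $F$ contains the monomial $nt$, we have $\alpha'\beta'\ne0$. So $F$ has two distinct linear factors, neither proportional to $n$ or $t$.

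A power series with such a leading form is a product of two coordinates. Thus $\m$ has generators $x,y$ with $xy=0$. Each of $n,t$ is the sum of a series in $x$ and a series in $y$, both of order one. Change $x$ and $y$ so that $n=x+y$. Then $x^m=-y^m$ and $x^{m+1}=y^{m+1}=0$. So $\m^m=\C x^m$ and $\varepsilon(x^m)\ne0$.

We may still replace $(x,y,n)$ by $(h(x),h(y),h(n))$ for any series $h(s)$ of order one. A scaling gives $\varepsilon(x^m)=1$. The substitution $h=s+bs^{j+1}$ adds $(m-j)b$ to $\varepsilon(x^{m-j})$ and does not affect higher powers. Using it for $j=1,\dots,m-1$, we get $\varepsilon(x^k)=\delta_{km}$. Since $\varepsilon(P)=0$, also $\varepsilon(y^k)=-\delta_{km}$.

Now change the generator of $Q$ so that $t=x+\zeta y+\dots$, where the dots are higher powers of $y$. From $\varepsilon(t^m)=0$ we get $\zeta^m=1$. If the first of the higher terms were $by^{j+1}$, with $1\le j\le m-1$, then $\varepsilon(t^{m-j})$ would be a non-zero multiple of $b$. But $\varepsilon(Q)=0$. Hence $t=x+\zeta y$, and (\ref{pair}) follows. The pairing is non-degenerate, so $\zeta$ is primitive.

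{\it Step 2. The tensor $r$.} Return to $E$. Let $t$ be any generator of $n\C[n]$ and $\zeta$ any primitive $m$-th root of unity. Put $\beta_k=(1-\zeta^k)^{-1}$ and $b_k=\beta_k-\frac12$. Formula (\ref{pair}) means that $a=\sum\beta_k\,n^{m-k}\ot t^k$. For indices not divisible by $m$ we have
\begin{equation}\label{trig}
b_{-k}=-b_k,\qquad \beta_i\beta_j=\beta_{i+j}(b_i+b_j),\qquad b_ib_j-b_{i+j}(b_i+b_j)=-\tfrac14.
\end{equation}
The tensor $U(n)=\sum_{k=1}^{m-1}b_k\,n^k\ot n^{m-k}$ is skew-symmetric, and
$$\delta_{U(n)}(n^{m-l})=\sum_{i+j=l,\ i,j\geq 1}(b_i+b_j)\,n^{m-i}\ot n^{m-j}.$$
By (\ref{trig}), equation (\ref{B}) holds with $U(n)$ for $r$. Passing to $a^{21}$ exchanges $n$ with $t$ and $\zeta$ with $\zeta^{-1}$. So (\ref{C}) holds with $-U(t)$ for $\bar r$. By Proposition 3, the tensor
$$r=U(n)+\sigma U(t)$$
satisfies both (\ref{B}) and (\ref{C}).

The kernel of multiplication by $n\ot I-I\ot n$ on $\C[n]^{\ot2}$ has dimension $m$, as the cokernel does. It is spanned by the symmetric tensors $\sum_{i+j=k}n^i\ot n^j$, $m-1\le k\le2m-2$. So it contains no non-zero skew-symmetric tensor, and $r$ is unique by $(*)$.

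{\it Step 3. The equation $Y(r)=0$.} Put $\Omega_d(n)=\sum_{i+j+k=d}n^i\ot n^j\ot n^k$. For $i+j+k=2m$, the coefficient of $n^i\ot n^j\ot n^k$ in $Y(U(n))$ is $-(b_ib_j+b_jb_k+b_kb_i)$. This equals $\frac14$ by (\ref{trig}). Hence $Y(U(n))=Y^\circ(U(n))=\frac14\Omega_{2m}(n)$.

Let $v$ be a cyclic vector for $n$. The operator $\Omega_{2m}(n)$ sends $n^iv\ot n^jv\ot n^kv$ to the symmetric tensor $\Omega_{2m+i+j+k}(n)v^{\ot3}$. So $\tau\Omega_{2m}=\Omega_{2m}$, and Proposition 3 gives
$$4Y(r)=\Omega_{2m}(n)-\Omega_{2m}(t).$$
We claim that
\begin{equation}\label{om}
\Omega_{2m}(t)=\Omega_{2m}(n)\iff t\in cn+\C n^{m-1}\ \text{ for some $c$ with }c^{2m}=1.
\end{equation}
Note that $\Omega_d\ne0$ exactly for $d\le3m-3$. If $t=cn+\dots$, the terms of degree $2m$ give $c^{2m}=1$. If $t=c(n+bn^{j+1}+\dots)$ with $b\ne0$, the terms of degree $2m+j$ in $\Omega_{2m}(t)$ add up to $2b(m-j)\Omega_{2m+j}(n)$. This forces $j\ge m-2$. Conversely, such a $t$ has $t^k=c^kn^k$ for $k\ge2$, and only these powers occur in $\Omega_{2m}$. This proves (\ref{om}).

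For these $t$ we have $U(t)=c^mU(n)$, and we obtain exactly the pairs (\ref{cyc}).

{\it Step 4. Equivalences.} All regular nilpotents are conjugate. So it suffices to compare two presentations $(n,\zeta,c,\gamma)$ and $(n',\zeta',c',\gamma')$ of one solution. By Step 2, $U(n)$ is the only element $u\in\Lambda^2\C[n]$ with $\delta_u=\delta_r$ on $P$. So $U$ and $\Omega_{2m}=4Y(U)$ do not depend on the presentation. By (\ref{om}), $n'=\mu n+\nu n^{m-1}$ with $\mu^{2m}=1$.

Substitution shows that every such $n'$ occurs. If $\mu^m=-1$, then $(\zeta',c')=(\zeta^{-1},c\zeta^{-1})$. If $\mu^m=1$, then $(\zeta',c')=(\zeta,c)$ and
$$\gamma=\mu^{-2}\gamma'+\nu\mu^{-1}c\,\beta_1(1-\zeta c^{m-2}).$$
This gives the stated normal form. $\square$

\section{Classification for three generators}

Let $m=3$. Put $\pi=e_{11}+e_{22}$ and
$$\begin{array}{ll}
r_1=e_{12}\wedge e_{13},& r_5=(e_{11}+e_{33})\wedge e_{12}+e_{33}\wedge e_{13},\\[1mm]
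r_2=e_{22}\wedge e_{12},& r_6=e_{33}\wedge e_{13}+e_{23}\wedge e_{12},\\[1mm]
r_3=(e_{22}+e_{33})\wedge e_{12},& r_7=\pi\wedge e_{13}+e_{12}\wedge e_{23},\\[1mm]
r_4=e_{22}\wedge e_{12}+e_{33}\wedge e_{13},\quad& r_8=e_{11}\wedge e_{12}+\pi\wedge e_{23}+e_{21}\wedge e_{13}.
\end{array}$$
Put also $r_+=e_{22}\wedge e_{12}$ and $r_-=e_{12}\wedge e_{11}$.

A case marked by $T$ or $M$ includes the images of the listed pairs under that map. A case marked by both includes the images under $T$, $M$ and $M\circ T$.

{\bf Theorem 3.} Cases 1--10 below define double Poisson brackets (\ref{br}). Every quadratic double Poisson bracket on the free algebra with three generators is equivalent to one of them. The only equivalences among them are those stated in Cases 1 and 10.

{\bf Case 1} ($T$; two families). $r=\mu r_1$, $a=\nu r_1+S$, where $\mu,\nu\in\C$ and
$$S=0,\qquad S=e_{12}\ot e_{12}\qquad\text{or}\qquad S=e_{12}\ot e_{13}+e_{13}\ot e_{12}.$$
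The pair $(\mu,\nu)$ is taken up to a common non-zero factor for the first two values of $S$, and up to a common sign for the third. The solutions $(0,0)$ and $(0,e_{12}\ot e_{12})$ are equivalent to their transposes.

{\bf Case 2} ($T$; 14 classes). $r=r_k$ with $2\le k\le8$, and $a=0$.

{\bf Case 3} ($T$; 2 classes). $r=r_2$, $a=e_{13}\ot e_{13}$.

{\bf Case 4} ($T,M$; 28 classes). $a=g\ot I$, where $(r,g)$ is one of
$$(r_2,e_{12}),\quad (r_3,e_{12}),\quad (r_4,e_{12}),\quad (r_5,e_{12}),$$
$$(r_5,e_{12}+e_{13}),\quad (r_6,e_{13}),\quad (r_7,e_{13}).$$

{\bf Case 5} ($T,M$; 16 classes). $r\in\{r_2,r_3\}$ and $a\in\{e_{12}\ot\pi,\ e_{12}\ot e_{33}\}$.

{\bf Case 6} ($T,M$; 4 classes). $r=r_3$, $a=e_{12}\ot I+e_{32}\ot e_{32}$.

{\bf Case 7} (2 classes). $r=r_\pm$, $a=e_{33}\ot e_{12}\pm e_{12}\ot e_{33}$, with matching signs.

{\bf Case 8} ($M$; 12 classes). With matching signs,
$$\begin{array}{ll}
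r=r_\pm+e_{32}\wedge e_{13},&a=\pi\ot e_{12}\pm e_{12}\ot e_{33};\\[1mm]
r=r_\pm+e_{32}\wedge e_{13},&a=I\ot e_{12}\pm e_{12}\ot e_{33};\\[1mm]
r=r_\pm+e_{32}\wedge e_{13}\pm e_{33}\wedge e_{12},\quad&a=I\ot e_{12}\pm e_{12}\ot e_{33}.
\end{array}$$

{\bf Case 9} ($M$; 4 classes).
$$\begin{array}{ll}
r=r_5,&a=(e_{11}+e_{33})\ot e_{13}+e_{12}\ot e_{33};\\[1mm]
r=(e_{22}-e_{32})\wedge e_{21}+e_{11}\wedge e_{31},\quad&a=e_{22}\ot e_{31}+e_{21}\ot\pi.
\end{array}$$

{\bf Case 10} (5 classes and one family). With $n=e_{12}+e_{23}$ and $\omega^6=1$,
$$a=n\ot e_{13}+\omega\,e_{13}\ot n+\gamma\,e_{13}\ot e_{13},\qquad
r=\begin{cases}\omega^2e_{23}\wedge e_{13},&\omega^3=1,\\ \omega^2e_{12}\wedge e_{13},&\omega^3=-1.\end{cases}$$
If $\omega\ne-1$, then $\gamma=0$. If $\omega=-1$, then $\gamma\in\C$ is taken up to multiplication by a cube root of unity.

\medskip
{\bf Proof.} Write $J=J(r)$ and $d=\dim P=\dim Q$.

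{\it Step 1. The tensor $r$.} By \cite[Theorem 1]{Sok}, the equation $Y(r)=0$ has exactly 16 classes of non-zero skew-symmetric solutions on $Mat_3$. We check that $r_1,\dots,r_8$ and their transposes represent them.

The algebra $J(r_1)$ has zero multiplication. Each of $r_2,\dots,r_8$ is written as $\sum x_i\wedge y_i$, where $x_i,y_i$ form a symplectic basis of a subalgebra for the form $\ell([x,y])$. In terms of matrix entries, $\ell(x)$ is respectively
$$-x_{12},\quad -x_{12},\quad -x_{12}-x_{13},\quad x_{12}-x_{13},\quad -x_{13},\quad x_{13},\quad x_{12}+x_{23}.$$
Such a form is anti-Frobenius, so $Y(r_k)=0$. The 16 supports are distinguished by $\dim J$, $\dim\rad J$, $\dim JV$, $\dim(\rad J)V$ and the largest rank of an idempotent. Each $r_k$ can be multiplied by any non-zero constant through a diagonal change of basis. So the list is complete.

The following facts are read off from it, using Proposition 2(ii) for (c).

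\begin{itemize}
\item[(a)] $J(r_k)'=\C I$ for $k\ge4$. Further, $J(r_1)'=\C I+J(r_1)$ and
$$J(r_2)'=\spn(\pi,e_{33},e_{13}),\qquad J(r_3)'=\spn(\pi,e_{33},e_{32}).$$
The last two algebras are isomorphic to the algebra of upper triangular $2\times2$ matrices.
\item[(b)] $\bar r_1=-r_1$, $\bar r_2=r_2$ and $\dim J(\bar r_3)=4$.
\item[(c)] There are no group-like elements for $r_1$ and $r_8$. The group-like elements are $e_{12}$ for $r_2,r_3$; $e_{12}$ and $e_{13}$ for $r_4$; $e_{12}$ and $e_{12}+e_{13}$ for $r_5$; and $e_{13}$ for $r_6,r_7$.
\end{itemize}

For $a=0$ we obtain Case 2 and a part of Case 1. From now on $a\ne0$.

{\it Step 2. The bound $d\le2$.} We need two facts about $Mat_3$.

\begin{itemize}
\item[(d)] If a subspace $L$ contains $I$ and $\dim L\ge3$, then $\dim L'\le3$.
\item[(e)] A space $L$ spanned by commuting matrices of square zero lies, up to conjugation and $T$, in $N=\spn(e_{12},e_{13})$.
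\end{itemize}

Fact (d) is clear if some element of $L$ has a cyclic vector. Otherwise every element is a scalar plus a matrix of rank at most one. Then $L$ contains independent matrices $v_1\varphi_1$, $v_2\varphi_2$, where $v_i\in V$ and $\varphi_i\in V^*$. Each $X\in L'$ satisfies $Xv_i=\mu_iv_i$ and $\varphi_iX=\mu_i\varphi_i$ for some numbers $\mu_i$. If both the $v_i$ and the $\varphi_i$ are independent, the $X$ with $\mu_1=\mu_2=0$ form a line. If not, they form a plane, and $\mu_1=\mu_2$ for all $X$. This proves (d).

In (e) the non-zero spanning matrices have rank one. If two of them had $xy=yx\ne0$, they would have the same image and kernel. They would then be proportional, and $xy=0$. So $L^2=0$. Hence either $\dim LV\le1$ or the common kernel of $L$ is a plane, which proves (e).

By Proposition 2(i), up to $M$ we have $I\notin Q$. Then $P'\supset Q+\C I$ has dimension at least $d+1$. By (d), $d\le2$.

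{\it Step 3. $P^2=Q^2=0$.} Equations (\ref{B}), (\ref{C}) say that $J(\bar r)\subset P'$ and $J\subset Q'$. By (a) both supports have dimension at most two. By (b), up to conjugation and $T$, we have $r\in\{0,r_1,r_2\}$. The conditions then reduce to $[P,Q]=0$ and $P+Q\subset J'$.

If $r=r_2$, the nilpotents of $J'$ are the multiples of $e_{13}$. Rescaling the third basis vector gives Case 3.

Otherwise we may assume $J+P+Q\subset N$, by (e). Every pair $r\in\Lambda^2N$, $a\in N\ot N$ is a solution. The normalizer of $N$ acts on $N$ as $GL(N)$, and so acts on $\Lambda^2N$ by the determinant. Reducing the symmetric part $S$ of $a$ to normal form gives Case 1 with the stated identifications. There are no other identifications, because $J+P+Q=N$ except for $(0,0)$ and $(0,e_{12}\ot e_{12})$.

{\it Step 4. Exactly one of $P^2$, $Q^2$ is zero.} Up to $M$, we have $P^2=0$ and $Q^2\ne0$. Then $r\ne0$ by (\ref{B}). By Proposition 2(iii) we may take $r=r_k$, and (\ref{C}) says that $Q\subset J'$.

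If $Q=\C I$, then $a=g\ot I$, and the only condition is that $g$ be group-like. Fact (c) gives Case 4. The two choices for $r_4$ are exchanged by the permutation $2\leftrightarrow3$. The two choices for $r_5$ are inequivalent, since only one of the two characters describes the action of $J$ on the line $(\rad J)V$.

Let $Q\ne\C I$. Then $k\le3$ by (a). The radical of $J'$ has square zero, so $Q$ is not contained in it. Hence $Q$ has a character. By Proposition 2(ii) and (c), we have $k\in\{2,3\}$, and the only character of $Q$ is $\la e_{12},\cdot\ra$. Therefore
$$a=e_{12}\ot q\qquad\text{or}\qquad a=e_{12}\ot q+p\ot h.$$
Here $q\in J'$ is an idempotent, $h=e_{13}$ for $k=2$, and $h=e_{32}$ for $k=3$.

A pair with $a$ of the first form is always a solution. Conjugation by a unit of $J'$ fixes $r$ and $e_{12}$, and takes $q\neq I$ to $\pi$ or $e_{33}$. This is Case 5.

For the second form, (e) gives $P'=\C I+P$. So $q=I$ and $h\in P$, that is, $p=\alpha h+\beta e_{12}$ with $\alpha\ne0$. The remaining condition in (\ref{B}) is
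$$\delta_r(p)=p\ot e_{12}+e_{12}\ot p.$$
We have $\delta_{r_2}(e_{13})=0$ and $\delta_{r_3}(e_{32})=e_{32}\ot e_{12}+e_{12}\ot e_{32}$. So the condition holds exactly when $k=3$ and $\beta=0$. Rescaling the third basis vector gives Case 6.

{\it Step 5. $P^2\ne0$ and $Q^2\ne0$.} A one-dimensional algebra with non-zero product has a unit. So $d=2$ by Proposition 2(i).

Suppose that $P$ is nilpotent. Then $P=\spn(n,n^2)$ for a regular nilpotent $n$, and $Q\subset\C[n]$. If $Q\ne P$, then $I\in Q$, and $Q$ has a character $\la g,\cdot\ra$. Since $g^2=0$, we have $g\in P^2$. But $\delta_{\bar r}(I)=0$ gives $\la P^2,I\ra=0$, which contradicts $\la g,I\ra=1$.

So $Q=P$, and Theorem 2 applies. Rescale $n$ so that $n\ot n^2$ has coefficient one in (\ref{cyc}). The coefficient of $n^2\ot n$ becomes $\omega=(1+\zeta)/c$, which runs over the sixth roots of unity. Moreover $r=\frac12\omega^2(1-\omega^3\sigma)(n\wedge n^2)$, and $\zeta c=1$ exactly when $\omega=-1$. This is Case 10. The same conclusion holds if $Q$ is nilpotent.

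In the remaining situation both algebras have characters. By Proposition 2(ii),
$$P=\spn(e,g),\qquad Q=\spn(f,h),$$
where $e,f$ are idempotents, $g^2=h^2=0$, and the characters are $\la\cdot,h\ra$ and $\la g,\cdot\ra$. Write
$$eg=\alpha g,\quad ge=\beta g,\quad fh=\alpha'h,\quad hf=\beta'h,\qquad \alpha,\beta,\alpha',\beta'\in\{0,1\}.$$
With $\theta=\la e,f\ra$ we have $a=e\ot h+g\ot(f-\theta h)$. By duality,
$$\delta_r(e)=\beta'e\ot g+\alpha'g\ot e+\theta(1-\alpha'-\beta')\,g\ot g.$$
Applying (\ref{der}) to $e=e^2$ gives
$$\alpha\alpha'=\beta\beta'=0,\qquad \theta(1-\alpha-\beta)(1-\alpha'-\beta')=0.$$
So $e-\theta g$ or $f-\theta h$ is an idempotent, and we may assume $\theta=0$. Then $a=e\ot h+g\ot f$, and (\ref{B}), (\ref{C}) become
\begin{equation}\label{four}
\begin{array}{ll}
\delta_r(g)=g\ot g,\quad&\delta_r(e)=\beta'e\ot g+\alpha'g\ot e,\\[1mm]
\delta_{\bar r}(h)=h\ot h,&\delta_{\bar r}(f)=\beta f\ot h+\alpha h\ot f.
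\end{array}
\end{equation}
Up to $M$, either $\alpha'=\beta'=0$ or $(\alpha,\beta,\alpha',\beta')=(1,0,0,1)$.

{\it Step 5a. $\alpha'=\beta'=0$.} In a suitable basis $f=e_{33}$ and $h=e_{12}$. The algebra $Q'=\spn(\pi,f,h)$ is commutative and contains $P$ and $Q$. So $g=\eta h$ with $\eta\neq0$, and $e\in\{f,\pi,I\}$. We have $\alpha=\beta=0$ for $e=f$, and $\alpha=\beta=1$ otherwise.

For $r_0=\pi\wedge f$, $\pi\wedge h$, $f\wedge h$, the tensor $\delta_{r_0}(h)$ equals $h\ot f+f\ot h$, $2h\ot h$, $0$ respectively. Also
$$\delta_{f\wedge h}(f)=-\delta_{f\wedge h}(\pi)=f\ot h+h\ot f,\qquad \delta_{\pi\wedge h}(f)=\delta_{\pi\wedge h}(\pi)=0.$$
By Proposition 3 and $(*)$, the general solution of (\ref{four}) is $r=u+\bar w$, where
$$u=\big(\tfrac\eta2\pi+\kappa f\big)\wedge h,\qquad w=\big(\tfrac12\pi+\alpha f\big)\wedge h,$$
and $\kappa=0$ unless $e=I$.

Put $\Theta(x)=x\ot h\ot h+h\ot x\ot h+h\ot h\ot x$. If $x\in Q'$ and $xh=\mu h$, then $Y(x\wedge h)=\Theta(2\mu x-x^2)$. The image of $\Theta(\pi)$ consists of symmetric tensors, so $\tau\Theta(\pi)=\Theta(\pi)$. Proposition 3 now gives
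$$Y(r)=\tfrac14(\eta^2-1)\Theta(\pi)+\kappa(\eta-\kappa)\Theta(f).$$
Thus $Y(r)=0$ exactly when $\eta=\pm1$ and $\kappa\in\{0,\eta\}$. Since
$$\bar w=\tfrac12(e_{22}-e_{11})\wedge e_{12}+\alpha\,e_{32}\wedge e_{13},$$
we obtain Cases 7 and 8. The map $M$ fixes the first solution of Case 7. It changes the sign of the second, which is undone by changing the sign of the first basis vector.

{\it Step 5b. $(\alpha,\beta,\alpha',\beta')=(1,0,0,1)$.} Put $u=e\wedge g$ and $w=f\wedge h$. Then $Y(u)=Y(w)=0$. The first line of (\ref{four}) holds with $u$ for $r$, and the second with $w$ for $\bar r$. By Proposition 3, $r=u+\bar w$ gives a solution.

By (d), $Q'=\spn(I,e,g)$. For $r_0=e\wedge g$, $I\wedge g$, $I\wedge e$, the tensor $\delta_{r_0}(e)$ equals
$$e\ot g,\qquad e\ot g+g\ot e-g\ot I,\qquad 2e\ot e-e\ot I-I\ot e.$$
These are linearly independent, so $r$ is unique by $(*)$.

Let $V_{ij}$ be the subspace on which $e=i$ and $f=j$. The rank one operator $g$ maps $V_{0j}$ non-trivially to $V_{1j}$ for some $j$. Likewise $h$ maps $V_{i1}$ non-trivially to $V_{i0}$ for some $i$. Three distinct subspaces occur here, so each is a line. By (e), $gh=hg=0$, which excludes $i=j$. The two remaining choices give
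$$(e,g,f,h)=(e_{11}+e_{33},e_{12},e_{33},e_{13})\quad\text{or}\quad(e_{22},e_{21},\pi,e_{31}).$$
In both, $P$ commutes with $Q$. This is Case 9.

{\it Step 6. Inequivalence.} The vanishing of $a$, of $P^2$ and of $Q^2$ are invariants. They separate the solutions of Steps 1, 3, 4 and 5, and separate those of Step 4 from their images under $M$. The class of $r$ distinguishes the members of Cases 2 and 3 from each other and from Case 1. Cases 4--6 are distinguished by the class of $r$, by $d$ and by the rank of the idempotent of $Q$, apart from the two choices for $r_5$ treated above.

The algebras $P,Q$ are nilpotent in Case 10, non-commutative in Case 9, and commutative and not nilpotent in Cases 7 and 8. In Cases 7 and 8 the number $\eta$ and the rank of $e$ are invariants. The last two lines of Case 8 differ in the largest rank of an idempotent of $J$. In Case 8 the algebra $P$ has a unit and $Q$ has none. In Case 9 the same holds for left units. So in both cases $M$ gives new classes. Finally, the two lines of Case 9 differ in $\dim(gV+hV)$. $\square$

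\medskip
{\bf Remark 1.} Theorems 2 and 3 also classify the brackets up to arbitrary automorphisms of $A$. An automorphism takes the ideal $(V)$ to an ideal generated by elements $x-\varphi(x)$, where $x\in V$ and $\varphi\in V^*$. Suppose it takes one quadratic bracket to another. In the shifted generators the second bracket has the same quadratic part. Its terms of lower degree vanish, because the first bracket has order two with respect to $(V)$. So the linear part of the automorphism is an equivalence.

{\bf Remark 2.} Every solution with $P^2=0$ comes from the Construction of Section 2, with ${\cal J}=J(s(r,a,0))$. Similarly, one takes $s(0,a,\bar r)$ if $Q^2=0$. Case 9 comes from the Construction by Step 5b. Cases 7, 8 and the brackets (\ref{cyc}) do not. Indeed, the Construction provides $u\in\Lambda^2Q'$ with $\delta_u=\delta_r$ on $P$ and $Y(u)=0$. In these cases the proofs found all $u\in\Lambda^2Q'$ with the first property, and none has the second.

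{\bf Remark 3.} The homogeneous examples with three generators given in \cite{ORS} belong to the transposed family of Case 1. The other example there, for which the traces of powers of $x_2$ and $x_3$ are Casimir functions, is the third line of Case 8 with the lower sign.

{\bf Example.} Take Case 10 with $\omega^3=-1$ and $\gamma=0$, and call the generators $x,y,z$. Up to skew-symmetry, the non-zero brackets are
$$\ldb y,z\rdb=x^2\ot1+\omega^2x\ot x-\omega\,1\ot x^2,$$
$$\ldb z,z\rdb=(xy+\omega yx)\ot1-1\ot(xy+\omega yx).$$
Here the root of unity can be seen directly. Only the Jacobi identity for $(z,z,z)$ is non-trivial. For arbitrary $\omega$ we have
$$\ldb z,xy+\omega yx\rdb=\omega(x^3\ot1-1\ot x^3)-(1+\omega^3)\,x\ot x^2.$$
The first term cancels in the cyclic sum. So the identity holds exactly when $\omega^3=-1$.

\section{Conclusions and perspectives}

Two things happen for three generators that do not happen for two. The brackets acquire continuous parameters, although those with $a=0$ remain finite in number. Also, $P$ and $Q$ can both have non-zero multiplication. This produces brackets that do not come from a bimodule over an anti-Frobenius algebra, and the series (\ref{cyc}) gives such brackets for every $m\ge3$.

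The full classification for $m\ge4$ is not settled here. The results of Sections 2 and 3 hold for these $m$, but the method of Section 4 would first need a list of the anti-Frobenius subalgebras of $Mat_m$. Another open problem is to find the linear double brackets compatible with (\ref{cyc}), and the bi-Hamiltonian matrix ODEs that they define.

\end{document}
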